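# Stratifying modular representations without elementary abelian subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Benson–Iyengar–Krause classification of localising tensor ideals of modules over a finite group, for any field of positive characteristic. Elementary abelian subgroups play no role. We do not use the theorems of Quillen, Chouinard or Serre, Dade's lemma, π-points, dg algebras or the BGG correspondence. Instead we compute over $P\times P$, where $P$ is a Sylow subgroup, and descend to the diagonal through subgroups of index $p$.

## 1. Introduction

Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides $|G|$. A full subcategory of $\operatorname{Mod}kG$ is *localising* if it is closed under direct sums and summands and has the two-out-of-three property for short exact sequences. Each module $M$ has a support $\mathcal V_G(M)\subseteq\operatorname{Proj}H^*(G,k)$, introduced by Benson, Carlson and Rickard [BCR]. Its definition is recalled in §6.

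**Theorem 1** (Benson–Iyengar–Krause [BIK11]). *The assignment*
$$\mathcal V\longmapsto\{M:\mathcal V_G(M)\subseteq\mathcal V\}$$
*is a bijection from the subsets of $\operatorname{Proj}H^*(G,k)$ to the non-zero localising subcategories of $\operatorname{Mod}kG$ that are closed under tensoring with simple modules. Its inverse sends $\mathcal C$ to $\bigcup_{M\in\mathcal C}\mathcal V_G(M)$.*

### Earlier proofs

The original proof reduces to elementary abelian groups, using Chouinard's theorem and Quillen's stratification theorem. It treats those groups by changing the Hopf structure and passing through a Koszul dg algebra, an exterior algebra and, by the BGG correspondence, a polynomial ring. Mathew [Ma] gave a variant of this second part using Galois extensions of ring spectra.

Benson, Iyengar, Krause and Pevtsova [BIKP17] found a different proof, and later extended the theorem to finite group schemes [BIKP18]. Their proof for finite groups is the most elementary one I know. It uses Chouinard's theorem, versions of Dade's lemma over transcendental field extensions, and the Friedlander–Pevtsova identification of the space of π-points with $\operatorname{Proj}H^*(G,k)$. That identification rests on Quillen's theorem.

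There are now general descent theorems for stratification [BHSZ]. Kendall [Ke] avoids Quillen's theorem in the descent step, but needs Chouinard's theorem and the elementary abelian case. Krause's 2026 account [Kr26] also proceeds through elementary abelian subgroups.

### What is new

Call an object of the stable module category *concentrated at* a prime $\mathfrak p$ if every homogeneous cohomology class outside $\mathfrak p$ acts invertibly on it and some power of $\mathfrak p$ acts as zero. The difficulty of Theorem 1 lies in the following statement.

**Theorem 2.** *Let $M$ and $N$ be non-projective $kG$-modules concentrated at the same prime $\mathfrak p$. Then $\widehat{\operatorname{Ext}}^*_G(W\otimes M,N)\ne0$ for some finite-dimensional module $W$.*

The contribution of this paper is a direct proof of Theorem 2, given in §§3–4. Let $P$ be a Sylow $p$-subgroup, and put $U=\widehat H^*(P,M)$ and $V=\widehat H^*(P,N)$. The argument has three parts.

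1. The transfer shows that there is a non-zero map $U\to V$ that is linear over the even cohomology of $P$.
2. There is a complex of $k[P\times P]$-modules whose cohomology over $P\times P$ is $\operatorname{Hom}_k(U,V)$, and whose cohomology over the diagonal is $\widehat{\operatorname{Ext}}^*_P(M,N)$.
3. The diagonal is subnormal in $P\times P$, and a suitable form of non-vanishing passes to normal subgroups of index $p$.

This removes both main parts of the earlier proofs: the reduction to elementary abelian groups, and the special treatment of those groups. The field and the Hopf structure never change. The deepest facts used about group cohomology are finite generation and the existence of the Evens norm. To my knowledge this proof is new.

Several of its devices are classical. The Gysin sequence for a subgroup of index $p$ was used by Quillen and Venkov [QV]. Norms are standard in algebraic proofs of Quillen's theorem, and restriction to the diagonal is the usual way to deduce the tensor product theorem from the subgroup theorem; see [Ev]. The use of complexes of injectives follows [BK].

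The deduction of Theorem 1 in §§5–6 follows ideas from [Ne, HPS, Ri, BIK08, BIK11]. It is proved in full, and no result of [BIK11] is used.

## 2. Conventions and quoted results

For a finite group $H$, let $R_H=H^{\mathrm{even}}(H,k)$. This is a commutative graded ring. Put $R=R_G$ and $\mathfrak m=R^{>0}$. The square of every homogeneous class lies in $R$, so we identify $\operatorname{Proj}H^*(G,k)$ with $\operatorname{Proj}R$.

Over graded rings, all modules, ideals, elements and localisations are graded or homogeneous. A Hom between graded modules includes the homogeneous maps of every degree. Degree shifts are omitted from exact sequences. We use the graded forms of textbook commutative algebra: prime avoidance, Nakayama's lemma, Noether normalisation, incomparability for finite ring maps, and the structure of artinian rings.

Let $\mathsf T=\operatorname{StMod}kG$, with suspension $\Sigma$, tensor product $\otimes=\otimes_k$ and graded morphism groups $\widehat{\operatorname{Ext}}^*_G$. An element $a\in R$ gives a map $k\to\Sigma^{|a|}k$. It *acts* on $M\in\mathsf T$ by tensoring this map with $M$. The two resulting actions on $\widehat{\operatorname{Ext}}^*_G(M,N)$ agree.

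Let $S$ be the direct sum of the simple $kG$-modules. Every module has a finite filtration with semisimple quotients. Hence $S$ generates $\mathsf T$ as a localising subcategory, and $\widehat{\operatorname{Ext}}^*_G(S,M)=0$ implies $M=0$ in $\mathsf T$.

By a *⊗-ideal* we mean a localising tensor ideal of $\mathsf T$. The ⊗-ideal $\langle\mathcal X\rangle$ generated by a set $\mathcal X$ of objects is the localising subcategory generated by $S\otimes\mathcal X$. If $Y\in\langle\mathcal X\rangle$, then $M\otimes Y\in\langle M\otimes\mathcal X\rangle$. We write
$$\mathcal C^\perp=\{N:\widehat{\operatorname{Ext}}^*_G(M,N)=0\text{ for all }M\in\mathcal C\}.$$

Beyond basic homological algebra, we quote four results. In the first three, $D\le H$ are finite groups.

* **Finite generation** (Evens, Venkov; [Ev, §7.4]). The $k$-algebra $R_H$ is finitely generated, and $H^*(H,W)$ is a finite $R_H$-module for every finite-dimensional $W$. In particular, $R_D$ is finite over $R_H$.
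* **Norm** (Evens; [Ev, §6.1]). If $D$ is normal in $H$ and $a\in R_D$, then $\prod_{g\in H/D}ga$ is the restriction of an element of $R_H$.
* **Transfer** ([CE, XII.8]). We have $\operatorname{tr}\circ\operatorname{res}=|H:D|$. Moreover $\operatorname{tr}(a)\,m=\operatorname{tr}(a\cdot\operatorname{res}m)$ for $a\in R_D$ and $m\in\widehat H^*(H,M)$.
* **Bousfield localisation** ([Kr10, §§4.9, 5.2, 7.2]). Let $\mathcal C$ be a localising subcategory generated by a set of objects in a compactly generated triangulated category, such as $\mathsf T$. Then every object $M$ lies in a triangle $M'\to M\to M''\to$ with $M'\in\mathcal C$ and $M''\in\mathcal C^\perp$.

## 3. Descending through a $p$-group

Fix a finite $p$-group $Q$ and a complex $Z$ of injective $kQ$-modules, possibly unbounded. For $H\le Q$ and a bounded complex $C$ of finite-dimensional $kH$-modules, put
$$h_H(C)=H^*\operatorname{Hom}_{kH}(C,Z).$$
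Since the terms of $Z$ are injective over $kH$, this vanishes when $C$ is acyclic. So $h_H$ is a cohomological functor on $\mathsf D^b(\operatorname{mod}kH)$.

An element $a\in R_H$ is a morphism $k\to k[|a|]$ in this category, and it acts on $h_H(C)$ through $a\otimes C$. Thus $h_H$ takes triangles to long exact sequences of $R_H$-modules.

For $C\in\mathsf D^b(\operatorname{mod}kQ)$ and $D\le Q$, Frobenius reciprocity gives
$$h_D(C)\cong h_Q(C\otimes k[Q/D]).\tag{1}$$
This isomorphism is natural in $C$, and so is $R_Q$-linear. If $D$ is normal, then $Q$ acts by conjugation on $R_D$ and on $h_D(C)$, with $g(am)=(ga)(gm)$.

**Lemma 3.** *Let $C\in\mathsf D^b(\operatorname{mod}kQ)$ and $D\le Q$. Let $\mathfrak q$ be a prime of $R_D$, and put $\mathfrak r=\operatorname{res}^{-1}(\mathfrak q)\subseteq R_Q$. Suppose that $h_Q(C)_{\mathfrak r}$ is non-zero and killed by a power of $\mathfrak r$. Then $h_D(C)_{\mathfrak q}$ is non-zero and killed by a power of $\mathfrak q$.*

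*Proof.* There is a chain of subgroups from $Q$ down to $D$, each normal of index $p$ in the previous one. So we may assume that $D$ is normal of index $p$.

*A power of $\mathfrak q$ kills $h_D(C)_{\mathfrak q}$.* The composition factors of $k[Q/D]$ are trivial. By (1), a power of $\mathfrak r$ therefore kills $h_D(C)_{\mathfrak r}$, and hence also its localisation $h_D(C)_{\mathfrak q}$. Since $R_D$ is finite over $R_Q$, the prime $\mathfrak q$ is minimal over $\mathfrak rR_D$. So a power of $\mathfrak q$ maps into $\mathfrak r(R_D)_{\mathfrak q}$, and the claim follows.

*The module $h_D(C)_{\mathfrak r}$ is non-zero.* Let $t$ generate $Q/D$, and let $\beta\in H^2(Q,k)$ be the class of
$$0\to k\to k[Q/D]\xrightarrow{\,t-1\,}k[Q/D]\to k\to0.$$
This sequence splits over $D$, so $\beta\in\mathfrak r$. The cone of $\beta\colon k\to k[2]$ is a shift of the two-term complex in the middle. If $h_D(C)_{\mathfrak r}$ were zero, then by (1) the class $\beta$ would act bijectively on $h_Q(C)_{\mathfrak r}$. But it acts nilpotently on this non-zero module.

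*The module $h_D(C)_{\mathfrak q}$ is non-zero.* Suppose that it is zero. Choose $m\in h_D(C)$ with non-zero image in $h_D(C)_{\mathfrak r}$. For each $g\in Q$, some element outside $\mathfrak q$ kills $gm$, so $\operatorname{Ann}(m)\not\subseteq g^{-1}\mathfrak q$. Since $\operatorname{Ann}(m)\subseteq R_D^{>0}$, homogeneous prime avoidance gives $a\in\operatorname{Ann}(m)$ with $ga\notin\mathfrak q$ for every $g$.

The norm provides $b\in R_Q$ with $\operatorname{res}b=\prod_{g\in Q/D}ga$. Then $b\notin\mathfrak r$ and $bm=0$. This contradicts the choice of $m$. ∎

## 4. Proof of Theorem 2

We may replace $M$ and $N$ by $S^*\otimes M$ and $S^*\otimes N$. These are still concentrated at $\mathfrak p$, and by adjunction the extra factors can be absorbed into $W$. So assume that $\widehat H^*(G,M)$ and $\widehat H^*(G,N)$ are both non-zero.

Let $P$ be a Sylow $p$-subgroup of $G$. We show that
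$$\widehat{\operatorname{Ext}}^*_P(M,N)\neq0,$$
which proves the theorem with $W=k[G/P]$.

Choose $n$ such that $\mathfrak p^n$ acts as zero on $M$ and $N$, and put
$$U=\widehat H^*(P,M),\qquad V=\widehat H^*(P,N),\qquad A=R_P/\mathfrak p^nR_P.$$
Both $U$ and $V$ are modules over $A_{\mathfrak p}$. This ring is graded artinian, because it is finite over $(R/\mathfrak p^n)_{\mathfrak p}$.

### Step 1. A map from $U$ to $V$

*There is an $R_P$-linear map $\varphi\colon U\to V$ whose annihilator is a prime $\mathfrak q$ of $R_P$ lying over $\mathfrak p$.*

Let $I,J\subseteq R_P$ be the annihilators of $U$ and $V$. For $a\in I$ and $m\in\widehat H^*(G,M)$ we have
$$\operatorname{tr}(a)\,m=\operatorname{tr}(a\cdot\operatorname{res}m)=0.$$
Elements outside $\mathfrak p$ act invertibly on the non-zero module $\widehat H^*(G,M)$, so $\operatorname{tr}(I)\subseteq\mathfrak p$. Likewise $\operatorname{tr}(J)\subseteq\mathfrak p$. As $\operatorname{tr}\circ\operatorname{res}=|G:P|$ is a unit, $I+J$ does not meet $\operatorname{res}(R\setminus\mathfrak p)$.

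Choose a prime $\mathfrak q\supseteq I+J$ that does not meet this multiplicative set. It contains $\mathfrak p^nR_P$, so it lies over $\mathfrak p$.

The ring $A_{\mathfrak p}$ is a finite product of graded local rings with nilpotent maximal ideals. Since $\mathfrak q\supseteq I+J$, the idempotent of the factor belonging to $\mathfrak q$ kills neither $U$ nor $V$. Hence $U/\mathfrak qU$ and $\{v\in V:\mathfrak qv=0\}$ are both non-zero. They are modules over the graded field $A_{\mathfrak p}/\mathfrak qA_{\mathfrak p}$, so there is a non-zero linear map, of some degree, from the first to the second. It induces the required map $\varphi$.

### Step 2. A complex over $P\times P$

Let $X$ and $Y$ be complete resolutions of $M$ and $N$ over $kP$. These are acyclic complexes of free modules whose modules of degree zero cycles are $M$ and $N$. Put
$$Q=P\times P,\qquad Z=\operatorname{Hom}_k(X,Y),\qquad ((g,g')f)(x)=g'f(g^{-1}x).$$
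Each $\operatorname{Hom}_k(X^i,Y^j)$ is a free $kQ$-module. The terms of $Z$ are products of these, so they are injective and §3 applies.

For the diagonal subgroup $\Delta\cong P$ of $Q$ we have
$$h_\Delta(k)=H^*\operatorname{Hom}_{kP}(X,Y)=\widehat{\operatorname{Ext}}^*_P(M,N).\tag{2}$$
For $Q$ itself we have
$$h_Q(k)\cong\operatorname{Hom}_k(U,V),\qquad ((a\times b)f)(u)=b\,f(au)\quad(a,b\in R_P).\tag{3}$$

To see (3), let $C$ and $C'$ be bounded complexes of finite-dimensional $kP$-modules, with external tensor product $C\boxtimes C'$. Adjunction gives
$$\operatorname{Hom}_{kQ}(C\boxtimes C',Z)\cong\operatorname{Hom}_k\big((C\otimes X)_P,\ \operatorname{Hom}_{kP}(C',Y)\big).$$
The terms of $C\otimes X$ are free, so multiplication by $\sum_{g\in P}g$ identifies the coinvariants $(C\otimes X)_P$ with the invariants. Since $k$ is a field, taking cohomology gives
$$h_Q(C\boxtimes C')\cong\operatorname{Hom}_k\big(\widehat H^*(P,C\otimes M),\ \widehat{\operatorname{Ext}}^*_P(C',N)\big),$$
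naturally in $C$ and $C'$. Setting $C=C'=k$ gives the isomorphism in (3). Naturality with respect to $a\colon k\to k[|a|]$ and $b\colon k\to k[|b|]$ gives the formula for the action.

### Step 3. Cutting down $\operatorname{Hom}_k(U,V)$

The module (3) is too large to satisfy the nilpotence hypothesis of Lemma 3. We cut it down with a Koszul complex.

By Noether normalisation there are $x_1,\dots,x_d\in R$ such that $B=k[x_1,\dots,x_d]$ is a polynomial ring, $B\cap\mathfrak p=0$, and $R/\mathfrak p$ is finite over $B$. Then $R/\mathfrak p^n$ and $A$ are also finite over $B$. Writing $x_i$ also for its restriction to $P$, put
$$B_i=k[x_1,\dots,x_i],\qquad\delta_i=1\times x_i-x_i\times1\in R_Q.$$
Define $C_i\in\mathsf D^b(\operatorname{mod}kQ)$ by $C_0=k$ and triangles
$$C_{i-1}[-|\delta_i|]\xrightarrow{\ \delta_i\ }C_{i-1}\to C_i\to .$$
We claim that, as modules over $R_P\otimes_kR_P$,
$$h_Q(C_i)\cong\operatorname{Hom}_{B_i}(U,V).\tag{4}$$

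For $i=0$ this is (3). For $i>0$, since $B_i=B_{i-1}[x_i]$ is a polynomial extension, there is an exact sequence
$$0\to B_i\otimes_{B_{i-1}}U\xrightarrow{\,x_i\otimes1-1\otimes x_i\,}B_i\otimes_{B_{i-1}}U\to U\to0.$$
Every non-zero homogeneous element of $B_i$ acts invertibly on $V$. Thus $V$ is a module over the graded fraction field of $B_i$, and $\operatorname{Hom}_{B_i}(-,V)$ is exact. Applying this functor gives the exact sequence
$$0\to\operatorname{Hom}_{B_i}(U,V)\to\operatorname{Hom}_{B_{i-1}}(U,V)\xrightarrow{\ \delta_i\ }\operatorname{Hom}_{B_{i-1}}(U,V)\to0.$$
By induction, $\delta_i$ is surjective on $h_Q(C_{i-1})$. The long exact sequence of the triangle then identifies $h_Q(C_i)$ with its kernel. This proves (4).

### Step 4. Descending to the diagonal

Put $E=h_Q(C_d)\cong\operatorname{Hom}_B(U,V)$. Regard $\mathfrak q$ as a prime of $R_\Delta$. Let $\mathfrak r\subseteq R_Q$ be its preimage under restriction, and put $\mathfrak r_0=\mathfrak r\cap(R_P\otimes_kR_P)$.

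The class $a\times b$ restricts to $ab$ on $\Delta$, and $(a\times b)\varphi=ab\,\varphi$. So $\mathfrak r_0$ is exactly the annihilator of $\varphi\in E$ in $R_P\otimes_kR_P$. In particular $E_{\mathfrak r_0}\ne0$.

The action of $R_P\otimes_kR_P$ on $E$ factors through the finite $B$-algebra $A\otimes_BA$. The prime of this algebra defined by $\mathfrak r_0$ lies over $B\cap\mathfrak p=0$, so it is minimal by incomparability. Hence a power of $\mathfrak r_0$ kills $E_{\mathfrak r_0}$.

The $p$th power of every element of $R_Q$ lies in $R_P\otimes_kR_P$. Indeed, by the Künneth formula such an element is a sum of commuting terms $u\times v$, and the classes $u^p$ and $v^p$ are zero or of even degree. It follows that $E_{\mathfrak r}=E_{\mathfrak r_0}$, and that a power of $\mathfrak r$ lies in $\mathfrak r_0R_Q$.

Thus $h_Q(C_d)_{\mathfrak r}$ is non-zero and killed by a power of $\mathfrak r$. Lemma 3 gives $h_\Delta(C_d)\ne0$. Since $C_d$ is built from shifts of $k$ by finitely many cones, $h_\Delta(k)\neq0$. By (2), this proves Theorem 2. ∎

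## 5. Proof of Theorem 1

### Koszul objects and support

For $a\in R$ and $M\in\mathsf T$, let $M/\!/a\cong M\otimes(k/\!/a)$ be the cone of the action of $a$ on $M$. We need three properties.

* **(K1)** The element $a$ acts invertibly on $M$ if and only if $M/\!/a=0$. The objects with this property therefore form a ⊗-ideal.
* **(K2)** The element $a^2$ acts as zero on $M/\!/a$. Indeed, for any $N$, the module $\widehat{\operatorname{Ext}}^*_G(N,M/\!/a)$ is an extension of the kernel and the cokernel of $a$ on $\widehat{\operatorname{Ext}}^*_G(N,M)$. Also, an element acting as zero on $M$ acts as zero on every $M\otimes N$.
* **(K3)** A ⊗-ideal containing $M/\!/a$ and $M/\!/b$ contains $M/\!/ab$, by the octahedral axiom. If it contains $M/\!/a$ and $a$ acts nilpotently on $M$, then it contains $M$. This is because $\Sigma M$ is a summand of $M/\!/a^j$ for large $j$.

For each prime $\mathfrak p$ of $R$, including $\mathfrak m$, fix generators $a_1,\dots,a_r$ and put
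$$M/\!/\mathfrak p=M\otimes(k/\!/a_1)\otimes\dots\otimes(k/\!/a_r).$$
By (K2), a power of $\mathfrak p$ acts as zero on this object.

For $\mathfrak p\in\operatorname{Proj}R$, let $\mathcal L_{\mathfrak p}=\langle k/\!/s:s\notin\mathfrak p\rangle$. Bousfield localisation gives a triangle
$$e_{\mathfrak p}\to k\to f_{\mathfrak p}\to,\qquad e_{\mathfrak p}\in\mathcal L_{\mathfrak p},\quad f_{\mathfrak p}\in\mathcal L_{\mathfrak p}^\perp.\tag{5}$$
For $s\notin\mathfrak p$, the object $f_{\mathfrak p}/\!/s$ lies in $\mathcal L_{\mathfrak p}\cap\mathcal L_{\mathfrak p}^\perp=0$. So $s$ acts invertibly on $f_{\mathfrak p}$. We also have
$$\widehat{\operatorname{Ext}}^*_G(W,X)_{\mathfrak p}=0\qquad\text{for }X\in\mathcal L_{\mathfrak p}\text{ and finite-dimensional }W.\tag{6}$$
Indeed, the objects $X$ satisfying (6) form a localising subcategory, and by (K2) it contains every $N/\!/s$ with $s\notin\mathfrak p$.

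Put $K_{\mathfrak p}=f_{\mathfrak p}/\!/\mathfrak p$. Then $M\otimes K_{\mathfrak p}$ is concentrated at $\mathfrak p$ for every $M$. We use the following standard description of support, which is verified in §6:
$$\mathcal V_G(M)=\{\mathfrak p\in\operatorname{Proj}R:M\otimes K_{\mathfrak p}\ne0\text{ in }\mathsf T\}.\tag{7}$$

**Lemma 4.** *The objects $K_{\mathfrak p}$, for $\mathfrak p\in\operatorname{Proj}R$, generate $\mathsf T$ as a ⊗-ideal. Consequently $M\in\langle M\otimes K_{\mathfrak p}:\mathfrak p\in\mathcal V_G(M)\rangle$ for every $M$.*

*Proof.* Suppose that the ⊗-ideal $\mathcal L$ they generate is proper. Since $R$ is noetherian, we can choose an ideal $I\subseteq R$ that is maximal among those acting nilpotently on some object $X\notin\mathcal L$. Fix such an $X$. Then $I\ne R$, and by (K2) and maximality, $X/\!/s\in\mathcal L$ for all $s\notin I$.

If $a,b\notin I$ and $ab\in I$, then (K3) gives $X/\!/ab\in\mathcal L$ and then $X\in\mathcal L$, which is false. So $I$ is a prime $\mathfrak p$. By repeated use of (K3), we reach a contradiction once we show that $X/\!/\mathfrak p\in\mathcal L$.

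Suppose $\mathfrak p\ne\mathfrak m$. Then $X\otimes e_{\mathfrak p}\in\langle X/\!/s:s\notin\mathfrak p\rangle\subseteq\mathcal L$. The triangle
$$(X\otimes e_{\mathfrak p})/\!/\mathfrak p\to X/\!/\mathfrak p\to X\otimes K_{\mathfrak p}\to$$
shows that $X/\!/\mathfrak p\in\mathcal L$.

Suppose $\mathfrak p=\mathfrak m$. Represent $k/\!/\mathfrak m$ by a finite-dimensional module $W$. The finite $R$-module $\operatorname{Ext}^{>0}_{kG}(S,W)$ is killed by a power of $\mathfrak m$, so it vanishes in large degrees. Thus $W$ has finite injective dimension and is projective. Hence $X/\!/\mathfrak m=0$, which lies in $\mathcal L$.

This proves that $k\in\mathcal L$. Tensoring with $M$ gives the last assertion. ∎

**Lemma 5.** *For $\mathfrak p\in\operatorname{Proj}R$ we have $\mathcal V_G(K_{\mathfrak p})=\{\mathfrak p\}$.*

*Proof.* If $\mathfrak p'\ne\mathfrak p$, some element lies in exactly one of these primes. It acts both invertibly and nilpotently on $K_{\mathfrak p}\otimes K_{\mathfrak p'}$, so this object is zero. By Lemma 4 it remains to show that $K_{\mathfrak p}\ne0$.

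Tate cohomology agrees with ordinary cohomology in positive degrees, and $\mathfrak p$ omits an element of positive degree. Together with (5) and (6), this gives
$$\widehat H^*(G,f_{\mathfrak p})\cong\widehat H^*(G,k)_{\mathfrak p}\cong H^*(G,k)_{\mathfrak p}.$$
So $f_{\mathfrak p}$ has Tate cohomology that is non-zero and finite over $R_{\mathfrak p}$. By the long exact sequence and Nakayama's lemma, this property is preserved by $-/\!/a$ for $a\in\mathfrak p$. Hence $K_{\mathfrak p}\ne0$. ∎

**Lemma 6.** *If $\mathfrak p\in\mathcal V_G(M)$, then $K_{\mathfrak p}\in\langle M\rangle$.*

*Proof.* Put $\mathcal C=\langle M\otimes K_{\mathfrak p}\rangle$, and take a triangle $X\to f_{\mathfrak p}\to Y\to$ with $X\in\mathcal C$ and $Y\in\mathcal C^\perp$. By (K1), each $s\notin\mathfrak p$ acts invertibly on $X$ as well as on $f_{\mathfrak p}$, and hence on $Y$.

So $Y/\!/\mathfrak p$ is concentrated at $\mathfrak p$, and it lies in $\mathcal C^\perp$. The object $M\otimes K_{\mathfrak p}$ is non-zero and concentrated at $\mathfrak p$. Theorem 2 therefore forces $Y/\!/\mathfrak p=0$. Hence $K_{\mathfrak p}\cong X/\!/\mathfrak p\in\mathcal C\subseteq\langle M\rangle$. ∎

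### The classification

Let $\mathcal C$ be a non-zero localising subcategory of $\operatorname{Mod}kG$ that is closed under tensoring with simple modules. By the radical filtration, it is closed under tensoring with all modules. It contains a non-zero free module $M\otimes kG$, and hence all projectives.

Stably isomorphic modules become isomorphic after adding projectives, and the triangles of $\mathsf T$ come from short exact sequences. So the subcategories in Theorem 1 are exactly the preimages of the ⊗-ideals of $\mathsf T$.

For $\mathcal V\subseteq\operatorname{Proj}R$, formula (7) shows that $\{M:\mathcal V_G(M)\subseteq\mathcal V\}$ is a ⊗-ideal. By Lemma 5, the union of the supports of its objects is $\mathcal V$.

Conversely, let $\mathcal C$ be a ⊗-ideal and put $\mathcal V=\bigcup_{M\in\mathcal C}\mathcal V_G(M)$. By Lemma 6, $\mathcal C$ contains $K_{\mathfrak p}$ for each $\mathfrak p\in\mathcal V$. By Lemma 4, it then contains every $N$ with $\mathcal V_G(N)\subseteq\mathcal V$. The two assignments in Theorem 1 are therefore mutually inverse. ∎

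## 6. Agreement with the usual definition of support

It remains to verify (7). This is a known formal fact (compare [BIK08, §5]), and its proof does not use Lemmas 4–6.

We recall the definition of $\mathcal V_G$ used in [BIK11], which is the reformulation in [BIK08, §§5, 10] of the definition in [BCR]. Put $F(X)=\widehat{\operatorname{Ext}}^*_G(S,X)$. For $\mathfrak p\in\operatorname{Proj}R$, consider the localising subcategories
$$\mathcal N=\{X:F(X)_{\mathfrak p}=0\},\qquad \mathcal U=\{X:\text{each element of }F(X)\text{ is killed by a power of }\mathfrak p\}.$$
Let $M\to M_{\mathfrak p}$ be the map with $M_{\mathfrak p}\in\mathcal N^\perp$ and cone in $\mathcal N$. Let
$$\Gamma_{\mathfrak p}M\to M_{\mathfrak p}\to Y\to\tag{8}$$
be the triangle with $\Gamma_{\mathfrak p}M\in\mathcal U$ and $Y\in\mathcal U^\perp$. These conditions determine both objects up to isomorphism. By definition, $\mathfrak p\in\mathcal V_G(M)$ if and only if $\Gamma_{\mathfrak p}M\ne0$.

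We first identify $M_{\mathfrak p}$. By (6), $\mathcal L_{\mathfrak p}\subseteq\mathcal N$. If $X\in\mathcal N$, then (5) and (6) give $F(X\otimes f_{\mathfrak p})\cong F(X)_{\mathfrak p}=0$. So $X\cong X\otimes e_{\mathfrak p}\in\mathcal L_{\mathfrak p}$, and therefore $\mathcal N=\mathcal L_{\mathfrak p}$.

Moreover $M\otimes f_{\mathfrak p}\in\mathcal L_{\mathfrak p}^\perp$, because each $s\notin\mathfrak p$ acts both nilpotently and invertibly on $\widehat{\operatorname{Ext}}^*_G(N/\!/s,M\otimes f_{\mathfrak p})$ for every $N$. Tensoring (5) with $M$ now shows that $M_{\mathfrak p}\cong M\otimes f_{\mathfrak p}$.

Next apply $-/\!/\mathfrak p$ to (8). The first two terms then lie in $\mathcal U$, so the third lies in $\mathcal U\cap\mathcal U^\perp=0$. Hence
$$(\Gamma_{\mathfrak p}M)/\!/\mathfrak p\cong M\otimes K_{\mathfrak p}.$$
No element of $\mathfrak p$ acts invertibly on a non-zero object of $\mathcal U$. By repeated use of (K1), the left side is therefore zero exactly when $\Gamma_{\mathfrak p}M=0$. This proves (7). ∎
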